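# A short proof of generic approximate controllability of the Schrödinger equation in all Sobolev norms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nersesyan proved that the bilinear Schrödinger equation on a bounded domain, with an arbitrary smooth drift potential and a generic control potential, is approximately controllable to the ground state in Sobolev spaces of every order. We give a short proof that uses only textbook tools. The main simplification is that every resonance to be excluded involves the lowest eigenvalue, so a single deep well destroys it. The proof also reaches arbitrary targets and loses no derivatives.

## 1. The theorem and earlier work

Let $D\subset\mathbb R^m$ be a bounded connected open set with smooth boundary. Put $\mathcal P=C^\infty(\overline D,\mathbb R)$, and let $S$ be the unit sphere of $L^2(D)$. Inner products are linear in the first variable. For $V,Q\in\mathcal P$, consider

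$$
i\dot z=-\Delta z+Vz+u(t)Qz,\qquad z|_{\partial D}=0. \tag{1}
$$

We write $U_T(u)$ for the unitary propagator of (1) from time $0$ to time $T$.

For $W\in\mathcal P$, let $A_W=-\Delta+W$ with domain $H^2\cap H^1_0$. Its eigenvalues are $\lambda_1(W)<\lambda_2(W)\le\cdots$, with real orthonormal eigenfunctions $e_j(W)$. For $s\ge0$, set

$$
H^s_W=\operatorname{Dom}|A_W|^{s/2},\qquad \|f\|_{s,W}=\|(1+|A_W|)^{s/2}f\|.
$$

This space embeds continuously in $H^s(D)$. For controls we use the norm $\|u\|_{C^k}=\max_{l\le k}\sup|u^{(l)}|$.

Call $(V,Q)$ **controllable** if the following holds. For all $s\ge0$, $k\in\mathbb N$, $d,\varepsilon>0$ and $z_0,z_1\in S\cap H^s_V$, there are $T>0$ and $u\in C_c^\infty((0,T),\mathbb R)$ with

$$
\|u\|_{C^k}<d,\qquad \|U_T(u)z_0-z_1\|_{s,V}<\varepsilon .
$$

**Theorem.**

**(a)** *The pair $(V,Q)$ is controllable if the eigenpairs of $A_V$ satisfy, for every $j\ge2$,*

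$$
\langle Qe_1,e_j\rangle\ne0, \tag{C}
$$

$$
\lambda_p-\lambda_q=\lambda_j-\lambda_1\quad\text{only if}\quad(p,q)=(j,1). \tag{N}
$$

**(b)** *For every $V\in\mathcal P$, the set of $Q$ for which $(V,Q)$ is controllable is residual in $\mathcal P$.*

Conditions (C) and (N) are Condition 2.2 of Nersesyan [1]. His main results, Theorems 2.3 and 2.4, are (a) and (b) for the target $z_1=e_1(V)$, with the error measured in $H^{s-\delta}$ for $\delta>0$. Our theorem therefore contains both. The case $s=0$ gives his Theorem 2.5. We do not discuss the applications in [1, §3].

### Earlier work

The proof in [1] minimises a Lyapunov function over the closure of the reachable set. It does so once for (a) and again, in modified form, for (b). It quotes higher-order well-posedness from Beauchard [3] and two lemmas from [2]. Genericity is deduced from a separate theorem on the rational independence of squared eigenfunctions. That part uses:

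- Albert's theorem on generic simplicity [12];
- Teytel's theorem on paths of operators avoiding multiple eigenvalues [13];
- unique continuation;
- an inverse Sturm–Liouville theorem of Pivovarchik [14].

Mason and Sigalotti [4] prove generic $L^2$ controllability for bounded potentials. They replace the inverse spectral theorem by spectral convergence to an operator on a box. They still use Teytel's theorem and unique continuation.

Controllability in $L^2$ by Galerkin methods and resonant excitation is developed in [6, 7, 8]. It is extended to higher norms by interpolation in [9, 10], for *weakly coupled* systems. That hypothesis requires $H^s_{V+uQ}$ to be independent of $u$. For (1) this fails at large $s$ when $Q$ has a nonzero normal derivative. For the square well with $Q=x^2$, Boussaïd, Caponigro and Chambrion [11] reach $s<9/2$. I know of no proof of the full theorem simpler than the one in [1].

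### What is new

1. **Non-resonance** follows from one explicit well and the monotonicity of eigenvalue branches (Lemmas 3 and 4). Excited branches may cross, so we can deform along a straight line.
2. **Simplicity and coupling** follow together from one lemma of linear algebra (Lemma 5). None of the four results listed above is needed, nor is any independence of squared eigenfunctions.
3. **Bounds in all Sobolev norms** follow by translating the control in time (Lemma 1). No higher-order well-posedness theorem is quoted. Explicit resonant pulses then replace both Lyapunov arguments and give the stronger conclusion.

Several ingredients are borrowed. Resonant pulses are the classical rotating wave approximation (see Chambrion [8]), and their combination with interpolation appears in [9, 10]. Adding a small constant to the control appears in [6, 1]. Analytic continuation from a distant configuration appears in [5, 1, 4]. Lemma 1 is in the spirit of the commutator method [15]. The well in Lemma 3 is familiar from the linearisation of the critical Sobolev equation [16].

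## 2. Textbook facts

We use the following standard facts (see [17, 18]).

- By the min–max principle, $\lambda_j(W)$ is continuous and nondecreasing in $W$. Eigenfunctions are continuous, $\lambda_1(W)$ is simple, and we may take $e_1(W)>0$ in $D$.
- The propagator of (1) is given by the Dyson series.
- (Stone's theorem.) If $A$ is self-adjoint and $h\mapsto e^{-ihA}f$ is $C^n$ near $0$, then $f\in\operatorname{Dom}A^n$.
- (Interpolation.) An operator of norm at most $C$ both on $L^2$ and from $H^{2n}_W$ to $H^{2n}_{W'}$ has norm at most $C$ from $H^s_W$ to $H^s_{W'}$, for $0\le s\le2n$.
- (Rellich's theorem [17, Theorem VII.3.9].) For $W,P\in\mathcal P$ there are real-analytic maps $\mu_a:\mathbb R\to\mathbb R$ and $\phi_a:\mathbb R\to L^2$, $a\ge1$, such that for each $t$ the $\phi_a(t)$ form an orthonormal basis and $A_{W+tP}\phi_a(t)=\mu_a(t)\phi_a(t)$.

The *branches* $\mu_a$ need not be ordered, but the lowest one is never crossed. Indeed, the set $\{t:\mu_a(t)=\lambda_1(W+tP)\}$ is closed. It is also open, since it equals $\{t:\mu_a(t)<\lambda_2(W+tP)\}$. We can therefore label the branches so that, for all $t$,

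$$
\mu_1(t)=\lambda_1(W+tP),\qquad \mu_a(t)\ge\lambda_2(W+tP)\quad(a\ge2). \tag{2}
$$

Self-adjointness gives

$$
(\mu_a(t')-\mu_b(t))\langle\phi_a(t'),\phi_b(t)\rangle=(t'-t)\langle P\phi_a(t'),\phi_b(t)\rangle .
$$

Dividing by $t'-t$ and letting $t'\to t$ yields the usual first-order formula

$$
\langle P\phi_a(t),\phi_b(t)\rangle=\mu_a'(t)\,\delta_{ab}\qquad\text{whenever }\mu_a(t)=\mu_b(t). \tag{3}
$$

## 3. Proof of (a)

**Lemma 1.** *Let $V,Q\in\mathcal P$. Let $u\in C^\infty([0,T],\mathbb R)$ equal a constant $\alpha$ near $0$ and a constant $\beta$ near $T$. Then*

$$
U_T(u):H^s_{V+\alpha Q}\to H^s_{V+\beta Q}
$$

*is an isomorphism for every $s\ge0$. If $2n\ge s$ and $\sum_{l\le n}\int_0^T|u^{(l)}|\le L$, its norm is bounded in terms of $n,L,\alpha,\beta,V,Q$, independently of $T$.*

*Proof.* Write $A_-=A_{V+\alpha Q}$, $A_+=A_{V+\beta Q}$ and $U=U_T(u)$. Extend $u$ to $\mathbb R$ by its end values, and put $F(h)=U_T(u(\cdot+h))$. For small $|h|$, split the evolution from $0$ to $T+h$ either at time $T$ or at time $h$. This gives

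$$
e^{-ihA_+}U=F(h)e^{-ihA_-}. \tag{4}
$$

The Dyson series for $F(h)$ is

$$
\sum_{r\ge0}(-i)^r\int_{0<t_1<\dots<t_r<T}\ \prod_{l=1}^r u(t_l+h)\;
e^{-i(T-t_r)A_V}Q\,e^{-i(t_r-t_{r-1})A_V}\cdots Q\,e^{-it_1A_V}\,dt .
$$

Only the scalar factor depends on $h$. For $\nu\le n$, its $\nu$-th derivative is at most $r^\nu\prod_l\gamma(t_l+h)$ in modulus, where $\gamma=|u|+\dots+|u^{(n)}|$. Since $\gamma$ is bounded, the differentiated series converge uniformly. Thus $F$ is $C^n$ in the operator norm of $L^2$, and

$$
\|F^{(\nu)}(0)\|\le\sum_{r\ge0}r^\nu\frac{(L\|Q\|_\infty)^r}{r!}.
$$

Apply (4) to $f\in\operatorname{Dom}A_-^n$. The right side is $C^n$ in $h$. By Stone's theorem and the Leibniz rule, $Uf\in\operatorname{Dom}A_+^n$ and

$$
A_+^nUf=\sum_{\nu=0}^n\binom n\nu i^\nu F^{(\nu)}(0)A_-^{n-\nu}f .
$$

This proves the bound for $s=2n$, and interpolation gives it for $s\le2n$. Finally, (4) implies $e^{-ihA_-}U^*=F(h)^*e^{-ihA_+}$, so the same argument applies to $U^{-1}=U^*$. ∎

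For the rest of this section assume (C) and (N). Write $A=A_V$, $Q_{pq}=\langle Qe_q,e_p\rangle=Q_{qp}\in\mathbb R$, and $E_N=\operatorname{span}(e_1,\dots,e_N)$. For $j\ge2$ and $\zeta\in\mathbb C$, define the self-adjoint operator $K=K_{j,\zeta}$ by

$$
Ke_1=\zeta e_j,\qquad Ke_j=\bar\zeta e_1,\qquad Ke_p=0\quad(p\ne1,j).
$$

Fix a real $\chi\in C_c^\infty((0,1))$ with $\int\chi=1$. With $\omega=\lambda_j-\lambda_1$, define the real controls

$$
u_T(t)=\frac1T\,\chi\Big(\frac tT\Big)g(t),\qquad
g(t)=\frac{\zeta e^{-i\omega t}+\bar\zeta e^{i\omega t}}{Q_{j1}} .
$$

For every $l$ we have $\|u_T\|_{C^l}=O(1/T)$ as $T\to\infty$.

Also fix times $T_n\to\infty$ such that $e^{-iT_nA}\to I$ strongly in $L^2$. To obtain them, use compactness and a diagonal argument to choose integers $k_1<k_2<\cdots$ such that $e^{-ik_n\lambda_p}$ converges for every $p$. Then take $T_n=k_{2n}-k_n$.

**Lemma 2.** *For all $s\ge0$ and $f\in H^s_V$, we have $U_{T_n}(u_{T_n})f\to e^{-iK}f$ in $H^s_V$.*

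*Proof.* By Lemma 1, the operators $U_T(u_T)$, $T\ge1$, are uniformly bounded on each $H^s_V$. By density we may assume that $f\in E_N$ for some $N\ge j$. The differences $U_T(u_T)f-e^{-iK}f$ are then bounded in $H^{2s}_V$. Since $\|v\|_{s,V}^2\le\|v\|\,\|v\|_{2s,V}$, it suffices to prove convergence in $L^2$.

Let $z$ solve (1) with control $u_T$ and $z(0)=f$. For $\tau\in[0,1]$ put

$$
y_T(\tau)=e^{iT\tau A}z(T\tau),\qquad y(\tau)=\exp\Big(-iK\int_0^\tau\chi\Big)f\in E_N .
$$

These functions satisfy

$$
iy_T'=\chi(\tau)B(T\tau)y_T,\qquad iy'=\chi(\tau)Ky,
$$

where $B(t)=g(t)e^{itA}Qe^{-itA}$ is uniformly bounded. Gronwall's inequality gives

$$
\|y_T(1)-y(1)\|\le C\sup_\tau\|r_T(\tau)\|,\qquad
r_T(\tau)=\int_0^\tau\chi(\theta)\big(B(T\theta)-K\big)y(\theta)\,d\theta .
$$

The matrix entries of $B$ are

$$
\langle B(t)e_q,e_p\rangle=\frac{Q_{pq}}{Q_{j1}}
\Big(\zeta e^{i(\lambda_p-\lambda_q-\omega)t}+\bar\zeta e^{i(\lambda_p-\lambda_q+\omega)t}\Big).
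$$

By (N), the terms of frequency zero are exactly the entries of $K$. For $q\le N$, the remaining frequencies are bounded away from zero, because $\lambda_p\to\infty$. One integration by parts therefore gives

$$
|\langle r_T(\tau),e_p\rangle|\le\frac CT\sum_{q\le N}|Q_{pq}|,
$$

with $C$ independent of $p,\tau,T$. Since $\sum_p|Q_{pq}|^2=\|Qe_q\|^2$, we get $\sup_\tau\|r_T(\tau)\|=O(1/T)$. Hence

$$
U_{T_n}(u_{T_n})f=e^{-iT_nA}y_{T_n}(1)\longrightarrow y(1)=e^{-iK}f. \qquad ∎
$$

*Proof of (a).* Fix $s,k,d,z_0,z_1$. Let $\mathcal A$ be the closure in $H^s_V$ of the set of states $U_T(u)z_0$ with $T>0$, $u\in C_c^\infty((0,T),\mathbb R)$ and $\|u\|_{C^k}<d$. Such controls can be concatenated, and their propagators are continuous by Lemma 1. So these propagators map $\mathcal A$ into itself. By Lemma 2, so does every $e^{-iK_{j,\zeta}}$. The case $\zeta=0$ also shows that $z_0\in\mathcal A$.

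For fixed $j$, products of these operators give all of $SU(2)$ on $\operatorname{span}(e_1,e_j)$: take $\zeta$ real or imaginary and use Euler angles. They act as the identity on the orthogonal complement.

The group $SU(2)$ is transitive on spheres in $\mathbb C^2$. We can thus move any $f\in E_N$, $N\ge2$, to $\|f\|e_1$ by emptying the coordinates $2,\dots,N$ in turn. These moves are reversible and fix $E_N^\perp$ pointwise. If $\Pi_N$ is the orthogonal projection onto $E_N$, it follows that for large $N$

$$
\frac{\|\Pi_Nz_0\|}{\|\Pi_Nz_1\|}\,\Pi_Nz_1+(I-\Pi_N)z_0\in\mathcal A .
$$

This vector tends to $z_1$ in $H^s_V$ as $N\to\infty$. Hence $z_1\in\mathcal A$. ∎

## 4. A deep well destroys the resonances

The lowest eigenvalue can be sent to $-\infty$ while the second stays bounded below.

**Lemma 3.** *For every $W\in\mathcal P$ and $\Lambda\in\mathbb R$ there is $P\in\mathcal P$, $P\ge0$, such that*

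$$
\lambda_1(W-P)<\Lambda,\qquad \lambda_2(W-P)\ge\min W .
$$

*Proof.* We rescale a well on $\mathbb R^m$ that has exactly one bound state. Put

$$
\rho=\frac2{1+|x|^2},\qquad \psi=\rho^{(m-2)/2},\qquad w=\frac{m(m+2)}4\rho^2 .
$$

Differentiation gives $-\Delta\psi=\frac{m(m-2)}4\rho^2\psi$. In stereographic coordinates, $\rho^2dx^2$ is the metric of the unit sphere $\mathbb S^m$. For real, compactly supported, Lipschitz $f=\psi v$, integration by parts yields

$$
\mathcal E(f):=\int_{\mathbb R^m}\big(|\nabla f|^2-wf^2\big)
=\int_{\mathbb R^m}\big(\rho^{m-2}|\nabla v|^2-m\rho^mv^2\big)
=\int_{\mathbb S^m}\big(|\nabla_{\mathbb S}v|^2-mv^2\big).
$$

The first nonzero eigenvalue of $-\Delta_{\mathbb S^m}$ is $m$. So $\mathcal E\ge0$ on the hyperplane $\int_{\mathbb S^m}v=0$.

The height function $\eta=(1-|x|^2)/(1+|x|^2)$ satisfies $-\Delta_{\mathbb S^m}\eta=m\eta$. Take $v_0=(\eta+\frac12)_+$, which is supported in $|x|\le\sqrt3$, and $f_0=\psi v_0$. Then

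$$
\mathcal E(f_0)=\int_{\mathbb S^m}\big(\nabla_{\mathbb S}v_0\cdot\nabla_{\mathbb S}\eta-mv_0^2\big)
=m\int_{\mathbb S^m}v_0(\eta-v_0)=-\frac m2\int_{\mathbb S^m}v_0<0 .
$$

Translate so that $0\in D$, and set $P(x)=r^{-2}w(x/r)$. By scaling, $\int(|\nabla f|^2-Pf^2)\ge0$ on a hyperplane of $C_c^\infty(D,\mathbb R)$. The min–max principle gives $\lambda_2(W-P)\ge\min W$. For small $r$ the function $f_0(x/r)$ lies in $H_0^1(D)$, so

$$
\lambda_1(W-P)\le\max W+r^{-2}\,\frac{\mathcal E(f_0)}{\|f_0\|^2}.
$$

The right side tends to $-\infty$ as $r\to0$. ∎

**Lemma 4.** *For a residual set of $W\in\mathcal P$,*

$$
\lambda_1(W)+\lambda_p(W)\ne\lambda_j(W)+\lambda_q(W)\qquad\text{for all }p\ge1\text{ and }j,q\ge2. \tag{R}
$$

*Proof.* Fix $p,j,q$. The set where equality holds is closed, so it suffices to show that it has empty interior. Suppose that $W$ is an interior point. By Lemma 3, choose $P\ge0$ with

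$$
\lambda_1(W-P)+\lambda_p(W)<2\lambda_2(W-P). \tag{5}
$$

Let $\mu_a(t)$ be the branches of $A_{W-tP}$. They are nonincreasing by (3).

For each small $t\in(0,1)$, equality holds at $W-tP$. So there are indices $a,b\ge2$ and $c\ge1$ with

$$
\mu_1(t)+\mu_c(t)=\mu_a(t)+\mu_b(t),\qquad \mu_c(t)=\lambda_p(W-tP)\le\lambda_p(W).
$$

Some triple $(a,b,c)$ occurs for uncountably many $t$. For this triple, analyticity gives $\mu_1+\mu_c\equiv\mu_a+\mu_b$, and monotonicity gives $\mu_c(1)\le\lambda_p(W)$. Using (2) at $t=1$, we obtain

$$
2\lambda_2(W-P)\le\mu_a(1)+\mu_b(1)=\mu_1(1)+\mu_c(1)\le\lambda_1(W-P)+\lambda_p(W).
$$

This contradicts (5). ∎

## 5. A lemma of linear algebra

**Lemma 5.** *Let $Y\subset L^2(D)$ be a finite-dimensional space of continuous functions, containing a function $e>0$. For $Q\in\mathcal P$, let $M_Q=\Pi_YQ|_Y$, where $\Pi_Y$ is the orthogonal projection onto $Y$. For an open dense set of $Q$, no eigenvector of $M_Q$ is orthogonal to $e$.*

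*Proof.* Call an eigenvector *dark* if it is orthogonal to $e$. A Hermitian operator $M$ on $Y$ has no dark eigenvector exactly when $e$ is cyclic for $M$, that is, when

$$
\det\big(e,Me,\dots,M^{\dim Y-1}e\big)\ne0 .
$$

For $M=M_Q$ this determinant is continuous in $Q$ and polynomial on every line in $\mathcal P$. It therefore suffices to find one operator without dark eigenvectors in the real vector space $\mathcal M=\{M_Q:Q\in\mathcal P\}$.

Choose $M\in\mathcal M$ whose dark eigenvectors span a space of least dimension, and suppose that this dimension is positive. Pick $x\in D$ at which some dark eigenvector is nonzero. Define $\kappa\in Y$ by $\langle f,\kappa\rangle=f(x)$ for $f\in Y$.

Letting $Q$ tend to the Dirac mass at $x$ shows that $f\mapsto f(x)\kappa$ belongs to $\mathcal M$, since $\mathcal M$ is finite-dimensional and hence closed. So $\mathcal M$ contains the operators

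$$
M^{(t)}f=Mf+tf(x)\kappa,\qquad t\in\mathbb R .
$$

Each $M^{(t)}$ has a dark eigenvector $f_t$ with $f_t(x)=1$. Otherwise all its dark eigenvectors would vanish at $x$. They would then be dark eigenvectors of $M$ and span a strictly smaller space, contrary to minimality.

If $\xi_t$ is the eigenvalue of $f_t$, then $(\xi_t-M)f_t=t\kappa$. By symmetry of $M$,

$$
(\xi_t-\xi_{t'})\langle f_t,f_{t'}\rangle=t-t',
$$

so the numbers $\xi_t$ are distinct. The rational function $\xi\mapsto\langle(\xi-M)^{-1}\kappa,e\rangle$ vanishes at every $\xi_t$ with $t\ne0$ and $\xi_t\notin\operatorname{spec}M$. It is therefore identically zero. But it is asymptotic to $e(x)/\xi$ at infinity, and $e(x)>0$. This is a contradiction. ∎

## 6. Proof of (b)

Fix $V$. By Lemmas 4 and 5, the set of $Q$ with the following two properties is residual:

- $V+Q$ satisfies (R).
- For every eigenvalue $\lambda>\lambda_1(V)$ of $A_V$, the conclusion of Lemma 5 holds with $e=e_1(V)$ and $Y=\mathbb Ce_1(V)\oplus\ker(A_V-\lambda)$.

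Fix such a $Q$. We show that $(V,Q)$ is controllable.

**Step 1: $(V+\sigma Q,Q)$ satisfies (C) and (N) for all but countably many $\sigma$.** Let $\mu_a(\sigma),\phi_a(\sigma)$ be the branches of $A_{V+\sigma Q}$. We claim that none of the analytic functions

$$
\mu_1+\mu_c-\mu_a-\mu_b\ \ (a,b\ge2,\ c\ge1),\qquad
\langle Q\phi_a,\phi_1\rangle\ \ (a\ge2),\qquad
\mu_a-\mu_b\ \ (a\ne b) \tag{6}
$$

is identically zero. Those of the first kind are nonzero at $\sigma=1$, by (R).

For the others, take $a\ge2$ and the space $Y$ attached to $\lambda=\mu_a(0)$. It has an orthonormal basis consisting of $\phi_1(0)$, which is a multiple of $e_1(V)$, and the $\phi_b(0)$ with $\mu_b(0)=\lambda$. By (3),

$$
M_Q\phi_a(0)=\mu_a'(0)\phi_a(0)+\langle Q\phi_a(0),\phi_1(0)\rangle\,\phi_1(0).
$$

If the last coefficient vanished, $\phi_a(0)$ would be a dark eigenvector. If $\mu_a\equiv\mu_b$ with $a\ne b$, then $a,b\ge2$ by (2), and a nonzero combination of $\phi_a(0)$ and $\phi_b(0)$ that cancels the last term would be a dark eigenvector. Both are excluded, which proves the claim.

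Outside a countable set of $\sigma$, all the functions (6) are therefore nonzero. For such $\sigma$, the operator $A_{V+\sigma Q}$ has simple spectrum and satisfies (R) and (C). It also satisfies (N): if $\lambda_p-\lambda_q=\lambda_j-\lambda_1$ with $j\ge2$, then (R) forces $q=1$, and simplicity forces $p=j$.

**Step 2: switching the constant field on and off.** Let $s,k,d,\varepsilon,z_0,z_1$ be given. Fix a smooth $\vartheta:[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$. Choose $\sigma$ as in Step 1 with $|\sigma|\,\|\vartheta\|_{C^k}<d/2$. By Lemma 1, the operators

$$
R_{\rm on}=U_1(\sigma\vartheta):H^s_V\to H^s_{V+\sigma Q},\qquad
R_{\rm off}=U_1(\sigma(1-\vartheta)):H^s_{V+\sigma Q}\to H^s_V
$$

are isomorphisms. They also preserve the $L^2$ norm.

Apply (a) to the pair $(V+\sigma Q,Q)$, whose propagator with control $v$ is $U_T(\sigma+v)$. We obtain $T>0$ and $v\in C_c^\infty((0,T),\mathbb R)$ with $\|v\|_{C^k}<d/2$ and

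$$
\big\|U_T(\sigma+v)R_{\rm on}z_0-R_{\rm off}^{-1}z_1\big\|_{s,V+\sigma Q}
<\frac{\varepsilon}{\|R_{\rm off}\|_{H^s_{V+\sigma Q}\to H^s_V}} .
$$

Let $u$ be the concatenation of $\sigma\vartheta$, $\sigma+v$ and $\sigma(1-\vartheta)$. Then $u\in C_c^\infty((0,T+2),\mathbb R)$, $\|u\|_{C^k}<d$, and

$$
\|U_{T+2}(u)z_0-z_1\|_{s,V}<\varepsilon. \qquad ∎
$$
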